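\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\sk}{\mathrm{Sk}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\RT}{\mathrm{RT}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\Lef}{Lef}

\begin{document}

\title{Base strings and non-vanishing of skein modules}
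\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the $G$-skein module of a compact oriented $3$-manifold is nonzero, for every connected semisimple group $G$ and every nonzero complex parameter which is not a root of unity. The proof treats the strings of a surgery braid as base strings, and uses them to produce skeins whose quantum invariants are Gauss sums.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The skein module of a $3$-manifold is defined by infinitely many generators and relations, and this paper is about whether the relations can kill everything. We begin with the Kauffman bracket, where the question was posed. We then state our results for an arbitrary semisimple group and explain the part played by base strings.

\subsection{Rank one}

The Kauffman bracket skein module of a closed oriented $3$-manifold $M$ is finite dimensional over $\Q(A)$, see \cite{GJS23, BD25, JR25}. Detcherry, Kalfagianni and Sikora conjectured that it is never zero \cite[Conj.\ 1.6]{DKS23}, and they proved the following.

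\begin{theorem}[{\cite[Thm.\ 1.7]{DKS23}}]
If $M$ is a rational homology sphere, then the empty link is nonzero in its Kauffman bracket skein module over $\Q(A)$.
\end{theorem}

Their proof uses an observation of Gilmer and Masbaum \cite{GM19}: a skein which is zero over $\Q(A)$ has vanishing Reshetikhin--Turaev invariants at almost all roots of unity. For any one root of unity it is easy to find a skein whose invariant is nonzero. The difficulty is to find a single skein which works for infinitely many. In a rational homology sphere the empty link does this, by a congruence of H.\ Murakami which gives no information when $H_1(M)$ is infinite.

\subsection{Higher rank and special parameters}

Let $G$ be a connected semisimple complex group. The \emph{$G$-skein module} $\sk_G(M)$ is spanned by ribbon graphs in $M$ coloured by representations of the quantum group of $G$, modulo the relations which hold in a ball. It depends on a parameter $t$, which is a root of the usual parameter $q$. For $G=\SL_2$ it is isomorphic to the Kauffman bracket skein module.

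In higher rank the dimension of $\sk_G(M)$ has been found for particular manifolds, such as $S^2\times S^1$ \cite{GJS23} and, in type $A$, the $3$-torus \cite{GJV24}. There are also predictions from gauge theory \cite{Pei26}. We do not know of an earlier non-vanishing result in higher rank which covers all closed manifolds.

One can also ask what happens when $t$ is an algebraic number. The dimension is expected to be the same for all $t$ other than roots of unity \cite[Rem.\ 1.2]{Jor24}, and Belletti has proved an upper bound for $\SL_2$ which holds for all these values \cite{Bel26}. Lower bounds do not follow formally from the generic case, because the skein module over Laurent polynomials need not be finitely generated. Our main result settles non-vanishing in both of these directions.

\begin{theorem*}[see Thm.\ \ref{thm:main}]
Let $G$ be a connected semisimple group, and suppose that $t\in\C^\times$ is not a root of unity. Then $\sk_G(M)\ne0$ for every compact oriented $3$-manifold $M$.
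\end{theorem*}

For generic $t$ the same method gives a lower bound. The linking form of $M$ and the integral form on the weight lattice $P$ together define a $\Q/\Z$-valued quadratic form on $\Tors H_1(M)\otimes P$.

\begin{theorem*}[see Thm.\ \ref{thm:bound}]
If $M$ is closed, $G$ is simply connected and $t$ is transcendental, then $\dim\sk_G(M)$ is at least the number of values of this quadratic form.
\end{theorem*}

\subsection{Base strings}

Our construction resembles the skein model of the double affine Hecke algebra found by Morton and Samuelson \cite{MS19}. They fix a vertical \emph{base string} in a thickened torus, and impose the relation that taking a strand once round it costs a scalar $c^2$. They then show that this relation turns closed curves into symmetric functions of commuting braids, so that closed curves and open strands can be traded for each other.

We apply their terminology to a surgery presentation of $M$. Write the surgery link $L$ as a closed braid, and regard all the strings of the braid as base strings. For a semisimple group the scalar relation cannot be imposed on every strand, except for finitely many values of the scalar. We therefore impose it only on strands in their highest weight state, and we let the scalars be variables. The result is a module $\F_n$ over the algebra $A_n$ of graphs around the $n$ base strings. Closed curves again become symmetric functions of the scalars. This allows us to express the inverses of the scalars by graphs, and from that we deduce that $\F_n$ has a finite projective resolution over $A_n$.

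The braid acts on the resolution, and the alternating sum of its traces gives a skein in the complement of $L$. When $L$ has $m$ components, write $J_\lambda(z)$ for the quantum invariant of $L\cup z$ with the components of $L$ coloured by dominant weights $\lambda=(\lambda_1,\ldots,\lambda_m)$.

\begin{theorem*}[see Thm.\ \ref{thm:abelian}]
Let $\Lambda$ be the linking matrix of $L$, and let $\nn$ list the numbers of strings in its components. For each $m$-tuple $\nu$ of weights of $G$ there is a skein $z_\nu\in\sk_G(S^3-L)$ such that, for all $\lambda$,
\[
J_\lambda(z_\nu)=\sum_{w\in W^m}\sgn(w)\,q^{(\Lambda(w\cdot\lambda),\,w\cdot\lambda)+2(\nu+\nn\rho,\,w\cdot\lambda)}.
\]
\end{theorem*}

In the presence of $z_\nu$, then, the quantum invariants see nothing of $L$ beyond its linking numbers. A suitable combination of these skeins has Reshetikhin--Turaev invariants in $M$ which are quadratic Gauss sums, and these are never zero. For algebraic $t$ we reach roots of unity by reducing modulo primes.

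\begin{remark}
Several ingredients come from earlier work. The algebras $A_n$ are the genus zero moduli algebras of \cite{Ale94, BBJ18}. Their embedding in a tensor power of the quantum group is due to Alekseev, and localizations of it are studied by Baseilhac and Roche \cite{BR22}. Our alternating sum is a twisted form of the trace of Hattori and Stallings \cite{Hat65, Sta65}. One can think of it as a determinant which cancels the inverse quantum determinant in the formula of Huynh and L\^e for the coloured Jones polynomial \cite{HL07}. That the abelian theory should map into the non-abelian one is suggested by the parabolic induction of Kinjo, Park and Safronov for cohomological Donaldson--Thomas invariants \cite{KPS24}, and in rank one by \cite[Conj.\ 2]{BS16}.
\end{remark}

The paper is arranged as follows. Section 2 lists the facts about quantum groups that we use. In Section 3 we define the algebra $A_n$ and the module $\F_n$, and we construct the resolution. Section 4 produces the skeins $z_\nu$, and in Section 5 we carry out the surgery and prove the first two theorems announced above.

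\section{Algebraic background}

This section fixes our conventions and states the results on quantum groups which are needed later. General references are \cite{Jan96, Lus93} and \cite[Ch.\ 3]{VY20}.

\subsection{Quantum groups}

Let $Q\subset X\subset P$ be the root lattice, the character lattice and the weight lattice of $G$, and let $X_+$ and $P_+$ be the sets of dominant elements. Let $W$ be the Weyl group and $\rho$ the half sum of the positive roots, and put $w\cdot\lambda=w(\lambda+\rho)-\rho$. The weight $\kappa=2\rho$ lies in $X$. Normalize the invariant form so that short roots have $(\alpha,\alpha)=2$, and let $d$ be the least positive integer with $d(P,P)\subset\Z$.

We work over a subfield $k$ of $\C$, with an element $t\in k^\times$ which is not a root of unity, and we put $q=t^d$. The quantum group $U$ has generators $E_\alpha,F_\alpha$ for simple roots $\alpha$, and $K_\mu$ for $\mu\in P$. The coproduct is
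\[
E_\alpha\mapsto E_\alpha\otimes K_\alpha+1\otimes E_\alpha,\qquad
F_\alpha\mapsto F_\alpha\otimes1+K_\alpha^{-1}\otimes F_\alpha,\qquad
K_\mu\mapsto K_\mu\otimes K_\mu .
\]
We write $|x|$ for the weight of $x$, and \emph{graded} always means graded by weight. All left $U$-modules are sums of weight spaces with weights in $P$, and $K_\mu x=q^{(\mu,|x|)}x$.

Let $\Delta(\mu)$ be the Verma module of highest weight $\mu\in P$. For $\lambda\in P_+$ let $V_\lambda$ be its simple quotient, with highest vector $v_\lambda$. The \emph{top covector} $\varphi_\lambda\in V_\lambda^*$ takes the value $1$ on $v_\lambda$ and vanishes on the other weight spaces. We use the following standard facts.

\begin{enumerate}
\item[(U1)] There is a triangular decomposition $U=U^-\otimes U^0\otimes U^+$. The algebra $U^-$ is an iterated Ore extension of $k$, so it has finite global dimension.
\item[(U2)] Finite dimensional modules are semisimple, and the Weyl character formula holds. Verma modules have finite length. The module $V_\lambda^*\otimes V_\lambda$ is generated by $\varphi_\lambda\otimes v_\lambda$.
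\item[(U3)] The map $u\mapsto uv_\lambda$ is injective on any given finite dimensional subspace of $U^-$, once $\lambda$ is far enough from the walls of the dominant chamber. The same holds for $u\mapsto\varphi_\lambda\circ u$ on $U^+$.
\item[(U4)] Modules whose weights are bounded above have a natural braiding
\[
\check R(x\otimes y)=\sum_{p\ge0}q^{(|u_p^+x|,\,|u_p^-y|)}\,u_p^-y\otimes u_p^+x .
\]
Here $u_0^\pm=1$, and for $p>0$ the elements $u_p^\pm\in U^\pm$ have opposite nonzero weights.
\end{enumerate}

Since $q$ is not a root of unity, a linear combination of the functions $\lambda\mapsto q^{(\mu,\lambda)}$ which vanishes for all sufficiently dominant $\lambda$ has all its coefficients zero. We refer to this as \emph{density}.

\subsection{The locally finite part}

The adjoint action is $\ad(h)u=\sum h_{(1)}uS(h_{(2)})$. For a weight vector $u\in U$ we have
\begin{equation}\label{eq:ad}
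\ad(E_\alpha)u=q^{(\alpha,|u|)}E_\alpha K_\alpha^{-1}u-uE_\alpha K_\alpha^{-1},\qquad
\ad(F_\alpha)u=F_\alpha u-q^{-(\alpha,|u|)}uF_\alpha .
\end{equation}
On the endomorphisms of a finite dimensional module, the quantum trace $x\mapsto\tr(K_{2\rho}x)$ is invariant under the adjoint action.

The next theorem goes back to Joseph and Letzter \cite{JL94, Jos95}. Proofs for every $q$ which is not a root of unity are in \cite[Ch.\ 3]{VY20}.

\begin{theorem}\label{thm:JL}
The subalgebra of $U$ on which the adjoint action is locally finite is
\[
O_P=\bigoplus_{\lambda\in P_+}\ad(U)K_{2\lambda},
\]
and it is left and right Noetherian.
\end{theorem}

We write $O\subset O_P$ for the sum of the terms with $\lambda\in X_+$.

\subsection{Skein modules}

A \emph{graph} will mean a ribbon graph whose edges are coloured by finite dimensional $U$-modules with weights in $X$, and whose coupons are coloured by homomorphisms. The skein module $\sk_G(M)$ is the $k$-span of the isotopy classes of graphs in $M$, modulo those linear relations inside a ball which hold under the Reshetikhin--Turaev functor \cite{Tur94, GJS23}.

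Let $L\subset S^3$ be a framed oriented link with $m$ components, and let $\lambda\in P_+^m$. Colouring component $j$ by $V_{\lambda_j}$ and evaluating in $S^3$ defines a linear map
\[
J_\lambda:\sk_G(S^3-L)\to k .
\]
The weights $\lambda_j$ are not required to lie in $X$.

\section{Graphs around base strings}

In this section we describe the algebra of graphs around $n$ base strings, and we define the module in which going round a base string costs a scalar. The main result is Theorem \ref{thm:perfect}.

\subsection{The algebra of open graphs}

Fix $n$ vertical base strings in a row in $D^2\times I$. An \emph{open graph} is a graph $\Gamma$ in their complement with one free end, placed on the bottom face to the left of the base strings. Let $V$ be the colour of this end, and colour the base strings by arbitrary finite dimensional modules $Y_1,\ldots,Y_n$. Reading upwards, $\Gamma$ gives a $U$-linear map $V\otimes Y\to Y$, where $Y=Y_1\otimes\cdots\otimes Y_n$. Each $v\in V$ therefore gives a family of operators $\Gamma(v)$, one for each colouring, and
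\begin{equation}\label{eq:equivariant}
\Gamma(hv)=\ad(h)\Gamma(v),\qquad h\in U .
\end{equation}

\begin{definition}
The algebra $A_n$ is the span of the families $\Gamma(v)$.
\end{definition}

Products are given by stacking two graphs and fusing their free ends. The algebra is graded, by \eqref{eq:equivariant}. Since $U^{\otimes n}$ acts faithfully on the collection of all $Y$, we can also regard its elements as families of operators.

For a weight vector $u\in U$ put
\[
\iota_i(u)=K_{|u|}^{\otimes(i-1)}\otimes u\otimes1^{\otimes(n-i)} .
\]
Each $\iota_i$ is an algebra map, and
\begin{equation}\label{eq:qcomm}
\iota_j(u')\iota_i(u)=q^{(|u|,|u'|)}\iota_i(u)\iota_j(u')\qquad\text{for }i<j .
\end{equation}
The linear map $u_1\otimes\cdots\otimes u_n\mapsto\iota_1(u_1)\cdots\iota_n(u_n)$ is injective, since it only multiplies each multigraded piece of $U^{\otimes n}$ by a unit of weight zero. Let $N_i$ be the algebra generated by $\iota_1(U^-),\ldots,\iota_i(U^-)$, with $N_0=k$.

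The \emph{$i$th loop} with colour $V$ is the open graph which crosses the first $i-1$ base strings using $\check R$, goes once round string $i$, and returns alongside itself. Its free end has colour $V^*\otimes V$. The operator of the first loop is $(\mathrm{ev}_V\otimes1)(1\otimes\check R^2)$. When $V=V_\lambda$, its value on $\varphi_\lambda\otimes v_\lambda$ is $K_{2\lambda}$, by (U4). So by (U2) and \eqref{eq:equivariant} the operators of first loops span $O$.

By (U4) again, the operators of $i$th loops are the elements
\begin{equation}\label{eq:Phi}
\Phi_i(a)=\iota_i(a)+\sum_{p>0}\iota_i\big(\ad(u_p^+)a\big)\,x_p,\qquad a\in O,
\end{equation}
where $x_p$ is the action of $u_p^-$ on the first $i-1$ factors. The sum is finite. The generator $F_\alpha$ acts on these factors as $\sum_{j<i}\iota_j(F_\alpha)$, so $x_p$ is an element of $N_{i-1}$ of nonzero weight.

\begin{lemma}\label{lem:span}
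We have $A_n=\Phi_1(O)\cdots\Phi_n(O)\subset U^{\otimes n}$. The algebra $A_1=O$ is Noetherian.
\end{lemma}

\begin{proof}
The complement of the base strings is a handlebody. It has a spine consisting of the $n$ loops, stacked in order and attached to one coupon beside the free end. Isotope an open graph into a neighbourhood of this spine. Fuse the edges which run along each loop, and evaluate the remainder to a single coupon. This proves the first statement.

Now apply this to the simply connected group. Stacking first loops with colours $V_\lambda$ and $V_\mu$ gives operators of the loop with colour $V_\lambda\otimes V_\mu$. Hence $O_P$ is graded as an algebra by $P/X$, and $O$ is its degree zero part. A right ideal $\mathfrak a\subset O$ satisfies $\mathfrak aO_P\cap O=\mathfrak a$, and similarly on the left, so $O$ is Noetherian by Theorem \ref{thm:JL}.
\end{proof}

\subsection{A localization}

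Let $C_1\subset U$ be the subalgebra generated by the elements $F_\alpha$, $E_\alpha K_\alpha^{-1}$ and $K_{2\nu}$ for $\nu\in X$. Write $C^0$ for the span of the $K_{2\nu}$, and $C^+$ for the algebra generated by the $E_\alpha K_\alpha^{-1}$. The elements $E_\alpha K_\alpha^{-1}$ and $F_{\alpha'}$ commute up to a power of $q$, apart from a multiple of $1-K_{-2\alpha}$ when $\alpha=\alpha'$. So (U1) gives
\begin{equation}\label{eq:triangular}
C_1=U^-\otimes C^0\otimes C^+ .
\end{equation}

Put $s=K_{2\kappa}\in O$. Conjugation by $s$ scales each weight space, so $sO=Os$. We claim that
\begin{equation}\label{eq:loc}
C_1=O[s^{-1}].
\end{equation}
By \eqref{eq:ad} the algebra $C_1$ is stable under the adjoint action, so it contains $O$. Conversely, \eqref{eq:ad} shows that $\ad(E_\alpha)s$ and $\ad(F_\alpha)s$ are nonzero multiples of $E_\alpha K_\alpha^{-1}s$ and $F_\alpha s$. Also $K_{2\nu}s^l\in O$ for large $l$. This proves \eqref{eq:loc}.

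Using \eqref{eq:qcomm} we define subalgebras of $U^{\otimes n}$ by
\[
C_n=\iota_1(C_1)\cdots\iota_n(C_1),\qquad D_n=C_{n-1}\,\iota_n(O).
\]
Here $U^{\otimes(n-1)}$ sits in the first $n-1$ factors, and $A_0=C_0=k$.

\begin{proposition}\label{prop:flat}
We have $A_n\subset D_n\subset C_n$, and the following hold.
\begin{enumerate}
\item $A_n$ is a free left $A_{n-1}$-module, and multiplication $C_{n-1}\otimes_{A_{n-1}}A_n\to D_n$ is bijective.
\item $C_n$ is a flat right $A_n$-module, and the action map $C_n\otimes_{A_n}Y\to Y$ is bijective for every left $C_n$-module $Y$.
\end{enumerate}
\end{proposition}

\begin{proof}
The inclusions follow from \eqref{eq:Phi} and Lemma \ref{lem:span}. The map $x\otimes a\mapsto x\,\iota_n(a)$ is a bijection $C_{n-1}\otimes O\to D_n$. By \eqref{eq:qcomm} and \eqref{eq:Phi}, the map $x\otimes a\mapsto x\,\Phi_n(a)$ differs from it by terms in which $a$ is replaced by vectors of higher weight in the finite dimensional module $\ad(U)a$. So this second map is also bijective. By Lemma \ref{lem:span} it restricts to a bijection $A_{n-1}\otimes O\to A_n$, and (1) follows.

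We prove (2) by induction on $n$. By (1), $D_n\otimes_{A_n}Y=C_{n-1}\otimes_{A_{n-1}}Y$ for every left $A_n$-module $Y$. Hence $A_n\subset D_n$ has both of the stated properties. By \eqref{eq:loc}, $C_n$ is the Ore localization of $D_n$ at the normal element $\iota_n(s)$, so $D_n\subset C_n$ has them too. Both properties pass to the composite inclusion.
\end{proof}

\subsection{The base string module}

Let $\mathbb V=U/\sum_\alpha F_\alpha U$. This is a right $U$-module, equal to $U^0\otimes U^+$ as a vector space. Write $\one$ for the class of $1\otimes\cdots\otimes1$ in $\mathbb V^{\otimes n}$.

\begin{definition}
The \emph{base string module} is the graded right $C_n$-module $\F_n=\one C_n\subset\mathbb V^{\otimes n}$.
\end{definition}

By \eqref{eq:qcomm} and \eqref{eq:triangular}, $C_n$ is a free left $N_n$-module and
\begin{equation}\label{eq:induced}
\F_n\cong k\otimes_{N_n}C_n .
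\end{equation}
For $\nu\in X$ put $c_i^\nu=q^{2(\rho,\nu)}\iota_i(K_{2\nu})$. These elements normalize the augmentation ideal of $N_n$. They therefore act on $\F_n$ from the left, commuting with each other and with the right action, and we think of them as scalars.

By \eqref{eq:Phi} we have $\one\,\Phi_i(K_{2\lambda})=q^{-2(\rho,\lambda)}c_i^\lambda\one$. So a strand in its highest state goes round base string $i$ at the cost of a scalar, and this resembles the base string relation of \cite{MS19}.

Let $\ell_V\in O$ be the operator of a closed curve with colour $V$ round a single base string. For one of its two orientations, $\ell_V$ acts on $V_\lambda$ by the well-known scalar $\sum_\nu\dim V[\nu]\,q^{2(\nu,\lambda+\rho)}$, where $V[\nu]$ is the weight space. By density,
\begin{equation}\label{eq:closed}
\one\,\ell_V=\Big(\sum_\nu\dim V[\nu]\,c_1^\nu\Big)\one .
\end{equation}
Thus closed curves give all the $W$-symmetric functions of the scalars.

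We can now state the properties of $\F_n$ that we need. Call a graded right module \emph{perfect} if it has a finite resolution by finitely generated graded projective modules.

\begin{theorem}\label{thm:perfect}
Regard $\F_n$ as a right $A_n$-module.
\begin{enumerate}
\item It is generated by $\one$.
\item It is perfect.
\item Let $Y=\Delta(\mu_1)\otimes\cdots\otimes\Delta(\mu_n)$, with highest vector $y$. Then $\F_n\otimes_{A_n}Y$ has the single basis vector $\one\otimes y$, and $\Tor_i^{A_n}(\F_n,Y)=0$ for $i>0$.
\end{enumerate}
\end{theorem}

\subsection{Resolutions}

This subsection contains the proof of Theorem \ref{thm:perfect}. We use the standard facts that perfect modules are closed under shifts of grading, finite sums and summands, and that a module with a finite resolution by perfect modules is perfect.

\begin{proof}[Proof of (1) and (2) for one base string]
The weight zero part of $\F_1$ is $C^0\one$, and we identify $C^0$ with the group algebra $k[X]$ using the elements $c^\nu=c_1^\nu$. The set
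\[
Z=\{f\in k[X]\mid f\one\in\one O\}
\]
is a subalgebra. It contains $c^\kappa$, and by \eqref{eq:closed} it contains $k[X]^W$. Now $c^{-\kappa}$ is a root of the monic polynomial $\prod_{w\in W}(T-c^{-w\kappa})$, whose coefficients lie in $k[X]^W$. Multiplying this equation by $c^{(|W|-1)\kappa}$ shows that $c^{-\kappa}\in Z$. So $\one s^{-l}\in\one O$ for all $l$, and \eqref{eq:loc} gives $\F_1=\one O$.

By (U1) and \eqref{eq:induced}, $\F_1$ has finite projective dimension over $C_1$. Since $C_1$ is flat over $O$, the module $\F_1$ has finite flat dimension over $O$. It is finitely generated and $O$ is Noetherian, so it has a resolution by finitely generated graded free modules. A high enough syzygy is flat and finitely presented, hence projective. Thus $\F_1$ is perfect.
\end{proof}

\begin{proof}[Proof of (1) and (2) in general]
We use induction on $n$. For a graded right $O$-module $S$, let $\F_{n-1}\boxtimes S$ be the space $\F_{n-1}\otimes S$ with the action
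\[
(\xi\otimes\eta)\,x\,\iota_n(a)=q^{(|\eta|,|x|)}\,\xi x\otimes\eta a,\qquad x\in C_{n-1},\ a\in O .
\]
By \eqref{eq:qcomm} this is a right $D_n$-module, and the construction is exact in $S$. Shifting the grading of $S$ by $\gamma$ only shifts the grading of the result, as one sees by rescaling $\xi$ by $q^{(\gamma,|\xi|)}$.

Proposition \ref{prop:flat}(1) gives
\[
\F_{n-1}\boxtimes O\;\cong\;\F_{n-1}\otimes_{C_{n-1}}D_n\;\cong\;\F_{n-1}\otimes_{A_{n-1}}A_n .
\]
By induction this module is generated over $A_n$ by $\one\otimes1$. It is also perfect over $A_n$, because $A_n$ is free over $A_{n-1}$. Hence $\F_{n-1}\boxtimes S$ is perfect over $A_n$ when $S$ is finitely generated and projective, and so whenever $S$ is perfect.

By \eqref{eq:qcomm} and \eqref{eq:induced}, the map $\one x\otimes\one u\mapsto\one\,x\,\iota_n(u)$ is an isomorphism $\F_{n-1}\boxtimes\F_1\cong\F_n$. Since $\F_1$ is a perfect quotient of $O$, both statements follow.
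\end{proof}

\begin{proof}[Proof of (3)]
By Proposition \ref{prop:flat}(2), applying $C_n\otimes_{A_n}-$ to a projective resolution of $Y$ over $A_n$ gives a projective resolution of $Y$ over $C_n$. Together with \eqref{eq:induced} this shows that
\[
\Tor^{A_n}_i(\F_n,Y)=\Tor^{C_n}_i(\F_n,Y)=\Tor_i^{N_n}(k,Y).
\]
Write $y=y_1\otimes\cdots\otimes y_n$. For weight vectors $u_i\in U^-$, the element $\iota_1(u_1)\cdots\iota_n(u_n)$ sends $y$ to a power of $q$ times $u_1y_1\otimes\cdots\otimes u_ny_n$. So $Y$ is the free $N_n$-module on $y$, which gives the result.
\end{proof}

\section{Skeins in the complement of a closed braid}

In this section we let the base strings form a braid, and we use the resolution of $\F_n$ to construct skeins in the complement of its closure.

Let $\beta$ be an $n$-braid whose closure $L$ has components $L_1,\ldots,L_m$. Give $L$ the blackboard framing, and let $\Lambda$ be its linking matrix, with the framings on the diagonal. Let $n_j$ be the number of strings which belong to $L_j$, and put $\nn=(n_1,\ldots,n_m)$.

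For $\mu,\nu\in P^m$ we write $(\nu,\mu)=\sum_j(\nu_j,\mu_j)$ and $(\Lambda\mu)_j=\sum_l\Lambda_{jl}\mu_l$. For $\mathbf a\in\Z^m$ we write $\mathbf a\rho=(a_1\rho,\ldots,a_m\rho)$, and we also use $\rho$ and $\kappa$ for the constant $m$-tuples. Define
\[
g_\nu(\mu)=q^{(\Lambda\mu,\mu)+2(\nu+\nn\rho,\mu)} .
\]

\begin{theorem}\label{thm:abelian}
For each $\nu\in X^m$ there is an element $z_\nu\in\sk_G(S^3-L)$ such that
\[
J_\lambda(z_\nu)=\sum_{w\in W^m}\sgn(w)\,g_\nu(w\cdot\lambda)\qquad\text{for all }\lambda\in P_+^m .
\]
\end{theorem}

\subsection{The action of the braid}

Suppose that each of $Y_1,\ldots,Y_n$ is a subquotient of a Verma module. Using (U4), the braid $\beta$ gives a $U$-linear isomorphism $b$ from $Y_1\otimes\cdots\otimes Y_n$ to the product of the same factors in permuted order. Put $\Theta=K_{2\rho}^{\otimes n}\,b$.

\begin{lemma}\label{lem:theta}
There is a graded automorphism $\theta$ of $A_n$ such that $\Theta a=\theta(a)\Theta$ for all $a\in A_n$ and all such $Y_1,\ldots,Y_n$. If $\one a=0$ in $\F_n$, then $\one\theta(a)=0$.
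\end{lemma}

\begin{proof}
Place an open graph $\Gamma$ between $\beta^{-1}$ and $\beta$, and straighten the base strings by an isotopy which fixes the free end. The result is an open graph $\Gamma'$ with $b\,\Gamma(v)\,b^{-1}=\Gamma'(v)$ for every finite dimensional colouring. The same applies to $\beta^{-1}$. Conjugation by $K_{2\rho}^{\otimes n}$ scales each weight space of $A_n$. So conjugation by $\Theta$ on finite dimensional colourings defines a graded automorphism $\theta$.

Now take $Y_i=\Delta(\mu_i)$ and identify each $Y_i$ with $U^-$. Apply $\Theta a-\theta(a)\Theta$ to a fixed vector of $(U^-)^{\otimes n}$, and divide by the scalar with which $b$ acts on the highest vector. By (U4) the result is a finite sum of functions of the form $\prod_iq^{(\omega_i,\mu_i)}$, with coefficients in $(U^-)^{\otimes n}$ which do not depend on the $\mu_i$. By (U3) it vanishes when all the $\mu_i$ are sufficiently dominant, so by density it always vanishes. The identity passes to subquotients because the braiding is natural.

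By (U3) and density, the maps $\mathbb V\to V_\lambda^*$ given by $u\mapsto\varphi_\lambda\circ u$ are jointly injective. Hence $\one a=0$ exactly when $(\varphi_{\lambda_1}\otimes\cdots\otimes\varphi_{\lambda_n})\circ a=0$ for all dominant $\lambda_1,\ldots,\lambda_n$. Since $\Theta$ preserves weights, composing a product of top covectors with $\Theta$ gives a multiple of another such product. The last statement follows.
\end{proof}

\subsection{Lefschetz numbers}

\begin{proof}[Proof of Theorem \ref{thm:abelian}]
We first construct $z_\nu$. Choose a string $i_j$ in each component $L_j$, and put $f=\prod_j\iota_{i_j}(K_{2\nu_j})$. By Theorem \ref{thm:perfect}(1) and Lemma \ref{lem:theta} there is a well-defined map
\[
\psi:\F_n\to\F_n,\qquad\psi(\one a)=f\one\,\theta(a)\quad(a\in A_n).
\]
It preserves weights, and it is semilinear in the sense that $\psi(\xi a)=\psi(\xi)\theta(a)$.

Take a finite resolution $S_\bullet$ of $\F_n$ by finitely generated graded projective modules, and lift $\psi$ to a graded semilinear chain map $\psi_\bullet$. Write each $S_i$ as a summand of a free module of finite rank, and extend $\psi_i$ by zero on the complementary summand. The images of the basis vectors form a square matrix over $A_n$. Let $a_i$ be the sum of its diagonal entries, and put
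\[
a=\sum_i(-1)^ia_i\in A_n .
\]

Write $a$ as a sum of terms $\Gamma(v)$. In each term replace $v$ by its projection to the $U$-invariant vectors, and use this invariant vector as a coupon to close the free end. Place the resulting closed graphs around the strings at the bottom of $\beta$. Their sum is our element $z_\nu\in\sk_G(S^3-L)$.

We now compute its invariants. For modules $Y_1,\ldots,Y_m$, write $Y$ for the $n$-fold tensor product in which every string of $L_j$ has colour $Y_j$. Then $\Theta$ maps $Y$ to itself. When $Y_j=V_{\lambda_j}$, the functional $x\mapsto\tr(x\Theta)=\tr(K_{2\rho}^{\otimes n}xb)$ on $A_n$ is invariant under the adjoint action, and on closed graphs it equals $J_\lambda$. By \eqref{eq:equivariant} the projection to invariants does not change its value, so
\begin{equation}\label{eq:Jtrace}
J_\lambda(z_\nu)=\tr(a\Theta\mid Y).
\end{equation}

More generally, let the $Y_j$ be subquotients of Verma modules. By Lemma \ref{lem:theta}, $\psi_\bullet\otimes\Theta$ is a well-defined graded endomorphism of the complex $S_\bullet\otimes_{A_n}Y$. The weight spaces of this complex are finite dimensional, so we can form the formal series
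\[
\Lef(Y_1,\ldots,Y_m)=\sum_{\gamma\in P}\sum_i(-1)^i\,\tr\big(\psi_i\otimes\Theta\mid(S_i\otimes_{A_n}Y)[\gamma]\big)\,e^\gamma .
\]
It has three properties.

\begin{itemize}
\item \emph{If $Y_j=V_{\lambda_j}$, then the series is finite and the sum of its coefficients is $J_\lambda(z_\nu)$.} Indeed, the total trace of $\psi_i\otimes\Theta$ can be computed on the free module, where it is $\tr(a_i\Theta\mid Y)$. Now use \eqref{eq:Jtrace}.

\item \emph{It is additive on short exact sequences in each $Y_j$.} Let $Y_j'\subset Y_j$ be a submodule. Filter $Y$ by the number of strings of $L_j$ whose factor lies in $Y_j'$. This filtration is preserved by $A_n$ and by $\Theta$, and $S_i\otimes_{A_n}-$ is exact, so we may pass to the associated graded module. This is a direct sum of $A_n$-modules indexed by the subsets of the strings of $L_j$, where the strings in the subset have colour $Y_j'$ and the others have colour $Y_j/Y_j'$. The map $\Theta$ permutes the summands as $\beta$ permutes the subsets, and only fixed subsets contribute to the trace. Since $\beta$ permutes the strings of $L_j$ in a single cycle, these are the full set and the empty set.

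\item \emph{If $Y_j=\Delta(\mu_j)$, then the series has a single term, with coefficient $g_\nu(\mu)$.} In each weight the alternating trace can be computed on homology, and by Theorem \ref{thm:perfect}(3) the homology is spanned by $\one\otimes y$. On the highest vector $y$, a crossing of sign $\pm$ between $L_j$ and $L_l$ contributes $q^{\pm(\mu_j,\mu_l)}$, so $b$ acts by $q^{(\Lambda\mu,\mu)}$. The elements $K_{2\rho}^{\otimes n}$ and $f$ act by $q^{2(\nn\rho,\mu)}$ and $q^{2(\nu,\mu)}$.
\end{itemize}

By (U2) and the linear independence of the characters of simple modules, the alternating sum $\sum_{w\in W}\sgn(w)\Delta(w\cdot\lambda_j)$ has $V_{\lambda_j}$ as its only net composition factor, with multiplicity one. Additivity then gives
\[
\Lef(V_{\lambda_1},\ldots,V_{\lambda_m})=\sum_{w\in W^m}\sgn(w)\Lef\big(\Delta(w_1\cdot\lambda_1),\ldots,\Delta(w_m\cdot\lambda_m)\big).
\]
Summing the coefficients on each side proves the theorem.
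\end{proof}

\begin{remark}
For the trivial $1$-braid and dominant $\nu$, the formula is a constant multiple of the invariant of the Hopf link coloured by $\lambda$ and $\nu$, so a multiple of a meridian will serve as $z_\nu$. For any $0$-framed knot $n$ is odd and we can take $\nu=(1-n)\rho$. We obtain a skein whose invariants $J_\lambda$ are, up to a nonzero constant, the quantum dimensions of the $V_\lambda$.
\end{remark}

\section{Relations with Gauss sums}

In this section we perform surgery and show that a combination of the skeins $z_\nu$ survives.

Let $M$ be a closed connected oriented $3$-manifold. By the theorems of Lickorish--Wallace and Alexander, $M$ is obtained by integral surgery on a closed braid $L$. A Markov stabilization on a chosen component changes its blackboard framing by $\pm1$, so we may assume that the surgery uses the blackboard framing. We keep the notation of the previous section.

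For $\mu\in P^m$ put
\[
\delta(\mu)=\prod_{j=1}^m\prod_{\alpha>0}\big(q^{(\mu_j+\rho,\alpha)}-q^{-(\mu_j+\rho,\alpha)}\big).
\]
Then $\delta(w\cdot\mu)=\sgn(w)\delta(\mu)$, and $\delta(\lambda)/\delta(0)$ is the product of the quantum dimensions of the $V_{\lambda_j}$. For a prime $r$ define the alcove
\[
P_r=\{\lambda\in P_+\mid(\lambda+\rho,\alpha^\vee)<r\text{ for all }\alpha>0\},
\]
and for $z\in\sk_G(S^3-L)$ put
\[
\RT_r(z)=\sum_{\lambda\in P_r^m}\delta(\lambda)J_\lambda(z)\in k .
\]
This is the Reshetikhin--Turaev sum, taken at our parameter $t$ instead of at a root of unity.

\subsection{Handle slides}

We use two published results.

\begin{enumerate}
\item[(R1)] Let $r$ be a sufficiently large prime, and specialize Lusztig's integral form of $U$ so that $t$ becomes a primitive $r$th root of unity in $\C$. The Weyl modules with highest weights in $P_r$ are simple tilting modules. The quotient of the category of tilting modules by its negligible morphisms is a ribbon fusion category, with these as its simple objects \cite{And92, AP95}.
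\item[(R2)] In a ribbon fusion category, colour a closed component of a ribbon graph in $S^3$ by the sum of the simple objects, weighted by their quantum dimensions. Then the invariant is unchanged when any other edge slides over that component. See \cite[Ch.\ II]{Tur94} and \cite[\S1]{BB01}; modularity is not needed.
\end{enumerate}

The next proposition is an arithmetic form of the observation of Gilmer and Masbaum \cite{GM19}. Write $[r]=1+t+\cdots+t^{r-1}$.

\begin{proposition}\label{prop:slide}
Suppose that $z\in\sk_G(S^3-L)$ becomes zero in $\sk_G(M)$. Then there is a finitely generated subring $R\subset k$ such that $\RT_r(z)\in[r]R$ for all large primes $r$.
\end{proposition}

\begin{proof}
By general position, $z$ is a finite linear combination of differences $\Gamma-\Gamma'$, where $\Gamma'$ comes from the graph $\Gamma$ by sliding one edge over a component of $L$. We can adjoin the coefficients to $R$, so it is enough to treat one difference. We may also assume that the edges have simple colours.

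Let $\tau$ be an indeterminate, and let $\mathcal O\subset\Q(\tau)$ be the ring of rational functions with no pole at $t$. It is a field or a discrete valuation ring. The modules $V_\lambda$ and their duals have Lusztig forms which are free over $\Z[\tau^{\pm1}]$, and the braidings and duality maps are defined over this ring \cite{Lus93}. In a tensor product of these forms over $\mathcal O$, the invariant vectors make up a saturated submodule. By (U2), its rank equals the dimension of the space of invariants at $\tau=t$. So every coupon is a $k$-linear combination of specializations of coupons defined over $\mathcal O$, and we may assume that the coupons of $\Gamma$ are such specializations.

Let $p\in\Z[\tau]$, with $p(t)\ne0$, be a common denominator for the matrix entries of these finitely many coupons. For every $r$, the number $\RT_r(\Gamma-\Gamma')$ is then the value at $t$ of the corresponding sum
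\[
\sigma_r\in\Z[\tau^{\pm1},p^{-1}] .
\]
Let $\zeta\in\C$ be a primitive $r$th root of unity. For large $r$ we have $p(\zeta)\ne0$, and all colours of $\Gamma$ lie in $P_r$. So $\sigma_r(\zeta)$ can be computed in the fusion category of (R1), where it vanishes by (R2). Hence $\sigma_r$ is divisible in $\Z[\tau^{\pm1},p^{-1}]$ by the minimal polynomial of $\zeta$, and we can take $R=\Z[t^{\pm1},p(t)^{-1}]$.
\end{proof}

\subsection{Removing the Weyl denominator}

Let $\B\cong k[X^m]$ be the algebra of functions on $P^m$ spanned by $\mu\mapsto q^{2(\nu,\mu)}$ for $\nu\in X^m$, and put
\[
g(\mu)=q^{(\Lambda\mu,\mu)+2(\nn\rho+\rho,\mu)} .
\]
The space $\B g$ is stable under translation by $X^m$. It is spanned by powers of $t$ whose exponents are integer polynomials in the coordinates of $\mu$. So if the coefficients of $\phi\in\B g$ lie in a ring $R$ containing $t^{\pm1}$, then $\phi(\mu)$ modulo $(t^r-1)R$ depends only on $\mu$ modulo $rP^m$.

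\begin{proposition}\label{prop:sum}
For each $\phi\in\B g$ there are an element $z\in\sk_G(S^3-L)$ and a finitely generated subring $R\subset k$ such that, for all large primes $r$, we have $\RT_r(z)\in R$ and
\[
\RT_r(z)\equiv|P/Q|^m\sum_{\mu\in(P/rP)^m}\phi(\mu)\pmod{(t^r-1)R}.
\]
\end{proposition}

\begin{proof}
We have $\delta(\mu)=q^{2(\rho,\mu+\rho)}h(\mu)$, where
\[
h(\mu)=\prod_{j}\prod_{\alpha>0}\big(1-q^{-2(\mu_j+\rho,\alpha)}\big)
\]
belongs to $\B$. So the functions $\delta g_\nu$ for $\nu\in X^m$ span $h\B g$.

Let $l$ be the number of factors of $h$, and put $h_i(\mu)=h(\mu+i\kappa)$ for $0\le i\le l$. We have $(\kappa,\alpha)\ne0$ for every root, and $q$ is not a root of unity. So at a given point of the torus $\operatorname{Spec}\B$, each factor vanishes for at most one value of $i$. Hence the $h_i$ have no common zero, and there are $p_i\in\B$ with $\sum_ip_ih_i=1$.

Put $\phi_i=p_ih_i\phi$, so that $\phi=\sum_i\phi_i$. The translate $\phi_i(\mu-i\kappa)$ lies in $h\B g$. We can therefore write
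\[
\phi'(\mu):=\sum_i\phi_i(\mu-i\kappa)=\delta(\mu)\sum_\nu b_\nu g_\nu(\mu)
\]
with finitely many $b_\nu\in k$. Let $z=\sum_\nu b_\nu z_\nu$, and let $R$ be generated by $t^{\pm1}$, the $b_\nu$ and the coefficients of the $\phi_i$. Theorem \ref{thm:abelian} gives
\[
\RT_r(z)=\sum_{\lambda\in P_r^m}\ \sum_{w\in W^m}\phi'(w\cdot\lambda)\in R .
\]

The closed alcove is a fundamental domain for the dot action of $W\ltimes rQ$. So the points $w\cdot\lambda$ represent, once each, those classes $\mu\in(P/rQ)^m$ for which no $(\mu_j+\rho,\alpha^\vee)$ is divisible by $r$. On the remaining classes $\delta$ vanishes modulo $t^r-1$. Thus $\RT_r(z)$ is congruent to the sum of $\phi'$ over $(P/rQ)^m$, which is $|P/Q|^m$ times its sum over $(P/rP)^m$. A sum over a full period is unchanged by translation, so we may replace $\phi'$ by $\phi$.
\end{proof}

We also recall a classical fact.

\begin{lemma}\label{lem:gauss}
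Let $r$ be an odd prime, and let $\zeta$ be an element of multiplicative order $r$ in any field. Then
\[
\sum_{\mu\in(P/rP)^m}\zeta^{d(\Lambda\mu,\mu)}\ne0 .
\]
\end{lemma}

\begin{proof}
Diagonalize the quadratic form over $\Z/r$. The sum becomes a product of sums $\sum_x\zeta^{ax^2}$, each of which is equal to $r$ or has square $\pm r$. The characteristic is not $r$, since the field has an element of order $r$.
\end{proof}

\subsection{Non-vanishing}

\begin{theorem}\label{thm:main}
Let $G$ be a connected semisimple group, let $k$ be a subfield of $\C$, and suppose that $t\in k^\times$ is not a root of unity. Then $\sk_G(M)\ne0$ for every compact oriented $3$-manifold $M$.
\end{theorem}

\begin{proof}
The skein module of a disjoint union is a tensor product, and filling the boundary with handlebodies induces a surjection of skein modules. So we may assume that $M$ is closed and connected, and is given by surgery on $L$ as above.

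The strings of $L_j$ form a braid whose permutation is an $n_j$-cycle, so $\Lambda_{jj}\equiv n_j+1$ modulo $2$. The diagonal of a symmetric matrix over $\Z/2$ lies in its image. Hence there is $\mathbf a\in\Z^m$ with $(\Lambda\mathbf a)_j\equiv n_j+1$ modulo $2$ for all $j$. Since $2\rho\in X$, the function
\[
\phi(\mu)=q^{(\Lambda(\mu+\mathbf a\rho),\,\mu+\mathbf a\rho)}
\]
belongs to $\B g$. Let $z$ be the skein given for $\phi$ by Proposition \ref{prop:sum}, and suppose that $z$ becomes zero in $\sk_G(M)$.

Choose a finitely generated ring $R\subset k$ which contains the rings of Propositions \ref{prop:slide} and \ref{prop:sum}, and in which $t$, $t-1$ and $|P/Q|$ are units. By a theorem of Lang \cite{Lan60}, the equation $x+y=1$ has only finitely many solutions in units of a finitely generated domain of characteristic zero. The units $t^r$ are distinct, so for all large primes $r$ the element $1-t^r$ lies in a maximal ideal $\mathfrak m$ of $R$.

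The image of $t$ in $R/\mathfrak m$ has order $r$, so $[r]\in\mathfrak m$. Proposition \ref{prop:slide} gives $\RT_r(z)\in\mathfrak m$. On the other hand, after translating $\mu$ by $\mathbf a\rho$, Proposition \ref{prop:sum} gives
\[
\RT_r(z)\equiv|P/Q|^m\sum_{\mu\in(P/rP)^m}t^{d(\Lambda\mu,\mu)}\pmod{\mathfrak m}.
\]
The right hand side is nonzero by Lemma \ref{lem:gauss}. This contradiction shows that $z\ne0$ in $\sk_G(M)$.
\end{proof}

\subsection{The linking form}

The linking form of $M$ and the integral form $d(\ ,\ )$ on $P$ give a symmetric $\Q/\Z$-valued pairing on $\Tors H_1(M)\otimes P$. Write $\mathfrak q(x)$ for the pairing of $x$ with itself. In terms of the surgery link, each $x$ is represented by $\Lambda\xi\in P^m$ for some $\xi\in(P\otimes\Q)^m$, and up to an overall sign $\mathfrak q(x)=d(\Lambda\xi,\xi)$ modulo $\Z$.

\begin{theorem}\label{thm:bound}
Let $M$ be closed, connected and oriented, let $G$ be simply connected, and let $k=\Q(t)$ with $t$ transcendental. Then $\dim_k\sk_G(M)$ is at least the number of values of $\mathfrak q$.
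\end{theorem}

\begin{proof}
Choose $\xi_1,\ldots,\xi_l$ as above, one for each value of $\mathfrak q$. Take a positive integer $e$ with $e\xi_i\in P^m$ for all $i$. The integers $a_i=e^2d(\Lambda\xi_i,\xi_i)$ are then distinct modulo $e^2$. Since $X=P$, the functions
\[
\phi^{(i)}(\mu)=q^{(\Lambda\mu,\mu)+2(\Lambda\xi_i,\mu)}
\]
belong to $\B g$. Let $z^{(i)}$ be the skeins given for them by Proposition \ref{prop:sum}, and suppose that $\sum_if_i(t)z^{(i)}=0$ in $\sk_G(M)$, with $f_i\in\Q(t)$.

Let $\eta\in\C$ be a root of unity of large prime order $r$. The finitely many rational functions which generate our rings have no pole at $\eta^{e^2}$, so we may substitute $t=\eta^{e^2}$ in Propositions \ref{prop:slide} and \ref{prop:sum}. Completing the square, we find
\[
\sum_{\mu}\phi^{(i)}(\mu)=\eta^{-a_i}\sum_\mu\eta^{d(\Lambda(e\mu+e\xi_i),\,e\mu+e\xi_i)}=\eta^{-a_i}\sum_\mu\eta^{d(\Lambda\mu,\mu)},
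\]
where the sums run over $(P/rP)^m$. By Lemma \ref{lem:gauss} it follows that $\sum_if_i(\eta^{e^2})\eta^{-a_i}=0$.

This holds for infinitely many $\eta$, so it is an identity of rational functions in a variable $\eta$. The powers $\eta^{-a_i}$ are linearly independent over $\Q(\eta^{e^2})$, and hence every $f_i$ is zero.
\end{proof}

\begin{remark}
For $G=\SL_2$ and a lens space whose homology has odd prime order $p$, the bound is $(p+1)/2$. This is the exact dimension, by \cite{HP93}. In higher rank it is natural to ask whether the bound can be raised to the number of $W$-orbits on $\Tors H_1(M)\otimes P$. Our argument does not give this, because the Gauss sums above do not distinguish two classes with the same value of $\mathfrak q$.
\end{remark}

\begin{thebibliography}{DKS23}

\bibitem[Ale94]{Ale94} A.~Yu.\ Alekseev, \emph{Integrability in the Hamiltonian Chern--Simons theory}, Algebra i Analiz \textbf{6} (1994).

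\bibitem[And92]{And92} H.~H.\ Andersen, \emph{Tensor products of quantized tilting modules}, Comm.\ Math.\ Phys.\ \textbf{149} (1992).

\bibitem[AP95]{AP95} H.~H.\ Andersen and J.\ Paradowski, \emph{Fusion categories arising from semisimple Lie algebras}, Comm.\ Math.\ Phys.\ \textbf{169} (1995).

\bibitem[BB01]{BB01} A.\ Beliakova and C.\ Blanchet, \emph{Modular categories of types B, C and D}, Comment.\ Math.\ Helv.\ \textbf{76} (2001).

\bibitem[BBJ18]{BBJ18} D.\ Ben-Zvi, A.\ Brochier and D.\ Jordan, \emph{Integrating quantum groups over surfaces}, J.\ Topol.\ \textbf{11} (2018).

\bibitem[BD25]{BD25} G.\ Belletti and R.\ Detcherry, \emph{An effective proof of finiteness for Kauffman bracket skein modules}, arXiv:2507.02589.

\bibitem[Bel26]{Bel26} G.\ Belletti, \emph{Dimension bounds on skein modules}, arXiv:2611.40393.

\bibitem[BR22]{BR22} S.\ Baseilhac and P.\ Roche, \emph{Unrestricted quantum moduli algebras. I. The case of punctured spheres}, SIGMA \textbf{18} (2022).

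\bibitem[BS16]{BS16} Yu.\ Berest and P.\ Samuelson, \emph{Double affine Hecke algebras and generalized Jones polynomials}, Compos.\ Math.\ \textbf{152} (2016).

\bibitem[DKS23]{DKS23} R.\ Detcherry, E.\ Kalfagianni and A.~S.\ Sikora, \emph{Kauffman bracket skein modules of small 3-manifolds}, arXiv:2305.16188.

\bibitem[GJS23]{GJS23} S.\ Gunningham, D.\ Jordan and P.\ Safronov, \emph{The finiteness conjecture for skein modules}, Invent.\ Math.\ \textbf{232} (2023).

\bibitem[GJV24]{GJV24} S.\ Gunningham, D.\ Jordan and M.\ Vazirani, \emph{Skeins on tori}, preprint, 2024.

\bibitem[GM19]{GM19} P.~M.\ Gilmer and G.\ Masbaum, \emph{On the skein module of the product of a surface and a circle}, Proc.\ Amer.\ Math.\ Soc.\ \textbf{147} (2019).

\bibitem[Hat65]{Hat65} A.\ Hattori, \emph{Rank element of a projective module}, Nagoya Math.\ J.\ \textbf{25} (1965).

\bibitem[HL07]{HL07} V.\ Huynh and T.~T.~Q.\ L\^e, \emph{On the colored Jones polynomial and the Kashaev invariant}, J.\ Math.\ Sci.\ \textbf{146} (2007).

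\bibitem[HP93]{HP93} J.\ Hoste and J.~H.\ Przytycki, \emph{The $(2,\infty)$-skein module of lens spaces; a generalization of the Jones polynomial}, J.\ Knot Theory Ramifications \textbf{2} (1993).

\bibitem[Jan96]{Jan96} J.~C.\ Jantzen, \emph{Lectures on quantum groups}, Amer.\ Math.\ Soc., 1996.

\bibitem[JL94]{JL94} A.\ Joseph and G.\ Letzter, \emph{Separation of variables for quantized enveloping algebras}, Amer.\ J.\ Math.\ \textbf{116} (1994).

\bibitem[Jor24]{Jor24} D.\ Jordan, \emph{Langlands duality for skein modules of 3-manifolds}, in String-Math 2022, Proc.\ Sympos.\ Pure Math., Amer.\ Math.\ Soc., 2024.

\bibitem[Jos95]{Jos95} A.\ Joseph, \emph{Quantum groups and their primitive ideals}, Springer, 1995.

\bibitem[JR25]{JR25} D.\ Jordan and I.\ Romaidis, \emph{Finiteness and holonomicity of skein modules}, preprint, 2025.

\bibitem[KPS24]{KPS24} T.\ Kinjo, H.\ Park and P.\ Safronov, \emph{Cohomological Hall algebras for 3-Calabi--Yau categories}, preprint, 2024.

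\bibitem[Lan60]{Lan60} S.\ Lang, \emph{Integral points on curves}, Publ.\ Math.\ Inst.\ Hautes \'Etudes Sci.\ \textbf{6} (1960).

\bibitem[Lus93]{Lus93} G.\ Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, 1993.

\bibitem[MS19]{MS19} H.~R.\ Morton and P.\ Samuelson, \emph{DAHAs and skein theory}, arXiv:1909.11247.

\bibitem[Pei26]{Pei26} D.\ Pei, \emph{Gauge theory and skein modules}, arXiv:2601.16213.

\bibitem[Sta65]{Sta65} J.\ Stallings, \emph{Centerless groups---an algebraic formulation of Gottlieb's theorem}, Topology \textbf{4} (1965).

\bibitem[Tur94]{Tur94} V.~G.\ Turaev, \emph{Quantum invariants of knots and 3-manifolds}, de Gruyter, 1994.

\bibitem[VY20]{VY20} C.\ Voigt and R.\ Yuncken, \emph{Complex semisimple quantum groups and representation theory}, Lecture Notes in Math.\ 2264, Springer, 2020.

\end{thebibliography}

\end{document}
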